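\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\word}[1]{\langle #1\rangle}

\begin{document}

\title[Factorized DWPF's by resummation]
{Factorized domain wall partition functions by a change in the order of summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vertex models. Domain wall boundary conditions. Shuffling}

\begin{abstract}
We give a direct proof of the product formulas of Foda, Wheeler and Zuparic for the domain wall partition functions of
{\bf 1.} the $N$-state Deguchi-Akutsu models, and
{\bf 2.} the $sl(r+1|s+1)$ Perk-Schultz models.
Interchanging two finite sums reduces the size of the lattice by one. Neither the Yang-Baxter equation nor interpolation in the rapidities is needed. The proof is the same for every $N\geq 2$, so it also covers the conjectured cases $N\geq 5$.
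\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

{\bf Domain wall partition functions (DWPF's)} go back to the work of Korepin and Izergin on the six-vertex model \cite{korepin,izergin}. Foda, Wheeler and Zuparic \cite{fwz} showed that the DWPF of the $N$-state Deguchi-Akutsu ($N$--DA) model \cite{da} is a product when $N\in\{2,3,4\}$, and conjectured the same formula for larger $N$. They also found a product for the Perk-Schultz (PS) models.

{\bf Earlier proofs.} The argument of \cite{fwz} takes the Yang-Baxter equation as given, and reads degree bounds and a vanishing property from tables of weights. It then locates the zeros of the DWPF by permuting lines, obtains a recursion by freezing a corner, shows that these data determine the DWPF, and tests a proposed formula against them. We know of no other proof for $N\geq3$. For $N=2$ there are several, which use the $F$-basis \cite{cfwz}, the Yang-Baxter equation \cite{bbf,naprienko}, or domino shuffling \cite{eklp,propp}.

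{\bf In this work,} we compute the sum directly. A configuration is an array $h$ of heights on the faces of the lattice. The weight of a vertex is itself a sum over one more height $g$, placed at that vertex. If we sum over $h$ first, the array $g$ becomes a domain wall configuration of the same model on a smaller lattice, with each vertex turned through $180^\circ$. The weights are symmetric under this half-turn, up to factors that telescope along the lines, and these factors make up the product formula. The half-turn symmetry follows from one binomial expansion, which we prove by induction.

{\bf Borrowed ideas.} For $N=2$, the pairs $(h,g)$ are the compatible pairs of alternating sign matrices of \cite{rr,eklp}, and our recursion is domino shuffling. The single sum form of the weights is due to Bosnjak and Mangazeev \cite{bm}. The half-turn symmetry plays the role of a star-star relation \cite{baxter}, and we prove it by Rosengren's method of changing polynomial bases \cite{rosengren}. What we add is that these ingredients give a shuffle for $N$ states which preserves domain wall boundary conditions.

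{\bf Outline of paper.} Section {\bf 1} evaluates the $N$--DA DWPF, section {\bf 2} deduces the PS formula, and section {\bf 3} has two remarks. Appendix {\bf A} checks that our expression for the weights describes the models of \cite{da,fwz}.

\section{The $N$-state Deguchi-Akutsu ($N$--DA) models}

\subsection{The lattice}
Put $n=N-1$, and let $\rho$ be a primitive $N$-th root of unity. The lattice has $L$ columns and $L$ rows. Column $i$, counted from the left, has rapidity $u_i$ and field $\alpha_i$. Row $j$, counted from the top, has rapidity $v_j$ and field $\beta_j$.

Each bond carries a state in $\{0,\dots,n\}$, which is one less than its label in \cite{fwz}. The states on the left, bottom, top and right bonds of a vertex are called $a,b,c,d$, in that order. They obey $a+b=c+d$, and we write $m$ for this common value.

\subsection{Weights}
We use the notation
\[
(\lambda)_k=\prod_{j=1}^{k}(1-\rho^{j-1}\lambda),
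\qquad
[\lambda,\mu]_k=\prod_{j=1}^{k}\frac{\lambda-\rho^{j-1}\mu}{1-\rho^{j}},
\]
and describe a column and a row by the variables
\[
p=e^u/\alpha,\quad q=\alpha e^u
\qquad\text{and}\qquad
y=e^v/\beta,\quad z=\beta e^v .
\]
Let
\begin{equation}\label{W}
W(a,b,c,d)=\sum_{k=\max(0,m-n)}^{\min(a,c)}
[p,z]_k\,[y,p]_{a-k}\,[z,q]_{c-k}\,\frac{[y,q]_n}{[y,q]_{m-k}} .
\end{equation}
The $N$--DA weight, denoted by $X_{\alpha,\beta}(u-v)^{c+1,d+1}_{a+1,b+1}$ in \cite{fwz}, is
\begin{equation}\label{X}
X(a,b,c,d)=\frac{(\rho)_n\,\alpha^a\,e^{(b-c)u}}{y^n\,\beta^b}
\sqrt{\frac{[1,\alpha^2]_b\,[1,\beta^2]_d}{[1,\alpha^2]_c\,[1,\beta^2]_a}}\;
W(a,b,c,d).
\end{equation}
A square root of each of $1-\rho^j$, $1-\rho^j\alpha^2$ and $1-\rho^j\beta^2$ is fixed once, and roots of products are taken factor by factor. We work with generic rapidities and fields. The theorems extend to all values by continuity.

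\subsection{Domain wall boundary conditions}
The bonds on the left and top boundaries have state $0$, and those on the right and bottom boundaries have state $n$. The DWPF $Z^{DA}_{L\times L}$ is the sum, over the states of the inner bonds, of the product of the $L^2$ weights $X$.

Since $a+b=c+d$, the states are differences of integer heights $h_{ij}$, $0\le i,j\le L$, on the faces. At the vertex in column $i$ and row $j$,
\begin{align*}
a&=h_{i-1,j}-h_{i-1,j-1}, & b&=h_{ij}-h_{i-1,j},\\
c&=h_{i,j-1}-h_{i-1,j-1}, & d&=h_{ij}-h_{i,j-1}.
\end{align*}
So a configuration is a {\sl height function of size $L$}: an integer array whose increments in $i$ and in $j$ lie in $\{0,\dots,n\}$, and which satisfies
\begin{equation}\label{bc}
h_{ij}=n\min(i,j)\qquad\text{if $i$ or $j$ is in $\{0,L\}$.}
\end{equation}
We write $Y_L$ for the DWPF with the weights $W$ in place of $X$.

\subsection{The half-turn symmetry}
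To a word $w_0w_1\cdots w_{l-1}$ whose letters are variables, attach the polynomial
\[
\word{w_0w_1\cdots w_{l-1}}=(t-w_0)(t-\rho w_1)\cdots(t-\rho^{l-1}w_{l-1}).
\]
Inside the angle brackets, a power means a repeated letter. The first lemma is a form of the $q$-Pfaff-Saalsch\"utz sum.

\begin{lemma}\label{binomial}
With $\rho$ treated as an indeterminate,
\[
\word{\mu^l}=\sum_{k=0}^{l}
\frac{[\lambda,\mu]_{l-k}\,[\mu,\nu]_k}{[\lambda,\nu]_l}\,\word{\lambda^k\nu^{l-k}} .
\]
The same expansion applies to a block $\mu^l$ anywhere in a longer word.
\end{lemma}

\begin{proof}
The case $l=0$ is trivial. Take the identity for $l$, with $\rho\nu$ in place of $\nu$, and multiply it by $t-\rho^l\mu$. In the $k$-th term, use
\[
t-\rho^l\mu=\frac{\lambda-\rho^{l-k}\mu}{\lambda-\nu}\,(t-\rho^k\nu)
+\frac{\rho^{l-k}\mu-\nu}{\lambda-\nu}\,(t-\rho^k\lambda).
\]
The two linear factors turn $\word{\lambda^k(\rho\nu)^{l-k}}$ into $\word{\lambda^k\nu^{l+1-k}}$ and $\word{\lambda^{k+1}\nu^{l-k}}$. For $j+k=l+1$, the resulting coefficient of $\word{\lambda^k\nu^j}$ is the required one times
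\[
\frac{(1-\rho^j)(\mu-\rho^k\nu)+(1-\rho^k)(\rho^j\mu-\nu)}{(1-\rho^{j+k})(\mu-\nu)}=1 .
\]
Moving the block along a word multiplies $\lambda,\mu,\nu$ by a common power of $\rho$, which does not change the coefficients.
\end{proof}

\begin{lemma}\label{turn}
$\displaystyle W(d,c,b,a)=\frac{[p,q]_b\,[y,z]_d}{[p,q]_c\,[y,z]_a}\;W(a,b,c,d).$
\end{lemma}

\begin{proof}
At first, keep $\rho$ indeterminate. The polynomials $\word{y^cq^{m-c}}$, $0\le c\le m$, are linearly independent, since the $c$-th one vanishes at $t=\rho^jy$ for $j<c$ but not for $j=c$. Expand $\word{p^az^b}$ in them by Lemma \ref{binomial}, one block at a time, in the two possible orders
\[
p^az^b\to y^kz^{m-k}\to y^cq^d,
\qquad
p^az^b\to p^{m-k}q^k\to y^cq^d .
\]
Equating the coefficients of $\word{y^cq^d}$ gives
\begin{multline*}
\sum_{k=0}^{\min(a,c)}\frac{[y,p]_{a-k}[p,z]_k}{[y,z]_a}\cdot
\frac{[y,z]_d[z,q]_{c-k}}{[y,q]_{m-k}}\\
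=\sum_{k=0}^{\min(b,d)}\frac{[p,z]_k[z,q]_{b-k}}{[p,q]_b}\cdot
\frac{[y,p]_{d-k}[p,q]_c}{[y,q]_{m-k}} .
\end{multline*}
Now set $\rho$ equal to the root of unity. No term is singular, because $a,b,c,d\le n$. The terms with $m-k>n$ vanish, because $1/[y,q]_{m-k}$ then contains the factor $1-\rho^N$. Multiplying by $[y,q]_n$ gives the claim.
\end{proof}

\subsection{Changing the order of summation}

\begin{lemma}\label{shuffle}
For $L\geq2$,
\[
Y_L=Y'_{L-1}\prod_{i=1}^{L-1}[p_{i+1},q_i]_n\,[y_i,z_{i+1}]_n ,
\]
where $Y'_{L-1}$ is $Y_{L-1}$ with the variables $(p_{i+1},q_i)$ on column $i$ and $(y_j,z_{j+1})$ on row $j$.
\end{lemma}

\begin{proof}
At the vertex $(i,j)$, write the index in \eqref{W} as $k=g_{ij}-h_{i-1,j-1}$. The arrays $g$ and $h$ interleave as follows.
\[
\begin{matrix}
h_{i-1,j-1}&&h_{i,j-1}\\ &g_{ij}&\\ h_{i-1,j}&&h_{ij}
\end{matrix}
\qquad\qquad\qquad
\begin{matrix}
g_{ij}&&g_{i+1,j}\\ &h_{ij}&\\ g_{i,j+1}&&g_{i+1,j+1}
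\end{matrix}
\]
We obtain
\[
Y_L=\sum_{h,g}\prod_{i,j=1}^{L}
[p_i,z_j]_{g_{ij}-h_{i-1,j-1}}\,
[y_j,p_i]_{h_{i-1,j}-g_{ij}}\,
[z_j,q_i]_{h_{i,j-1}-g_{ij}}\,
\frac{[y_j,q_i]_n}{[y_j,q_i]_{h_{ij}-g_{ij}}},
\]
where the sum is over integer arrays that satisfy \eqref{bc} and
\begin{equation}\label{pair}
\max(h_{i-1,j-1},\,h_{ij}-n)\le g_{ij}\le\min(h_{i-1,j},\,h_{i,j-1}).
\end{equation}
No other condition on $h$ is needed. Indeed, \eqref{pair} gives $a,c\ge0$ and $b,d\le n$ at every vertex, and an inner bond is $a$ or $c$ at one end and $d$ or $b$ at the other. Thus each pair of neighbours, one from $g$ and one from $h$, contributes one factor and one inequality.

\smallskip
{\it The array $g$ is a height function.} If $i$ or $j$ is in $\{1,L\}$, then \eqref{bc} and \eqref{pair} force $g_{ij}=n\min(i-1,j-1)$. With these values, each inequality that involves a boundary entry of $h$ is an equality, and the corresponding factor is $1$. Moreover, \eqref{pair} gives
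\[
g_{ij}\le h_{i,j-1}\le g_{i+1,j}\le h_{ij}\le g_{ij}+n,
\]
and likewise in the direction of $j$. So $g$, with both indices lowered by one, is a height function of size $L-1$.

\smallskip
{\it The sum over $h$.} Fix any such $g$. The sums over the inner heights $h_{ij}$ are then independent. Let $a,b,c,d$ be the states at the vertex $(i,j)$ of the smaller lattice, whose faces are the four entries of $g$ around $h_{ij}$. Put $k=g_{i+1,j+1}-h_{ij}$. The four inequalities that contain $h_{ij}$ say that $\max(0,m-n)\le k\le\min(b,d)$, and the four factors are
\[
[p_{i+1},z_{j+1}]_k\,[y_j,p_{i+1}]_{d-k}\,[z_{j+1},q_i]_{b-k}\,
\frac{[y_j,q_i]_n}{[y_j,q_i]_{m-k}} .
\]
By \eqref{W}, the sum over $h_{ij}$ is $W(d,c,b,a)$ in the variables $p_{i+1},q_i,y_j,z_{j+1}$. Apply Lemma \ref{turn}. Its prefactor telescopes to $[p_{i+1},q_i]_n$ along column $i$, and to $[y_j,z_{j+1}]_n$ along row $j$. The remaining sum over $g$ is $Y'_{L-1}$.
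\end{proof}

\subsection{Evaluation of the $N$--DA DWPF}

\begin{theorem}\label{DA}
For all $N\geq2$ and $L\geq1$,
\[
\boxed{
\begin{aligned}
Z^{DA}_{L\times L}={}&\prod_{j=1}^{L}\Bigl(e^{(N-1)j(u_j-v_j)}
\prod_{k=1}^{N-1}\sqrt{1-\rho^{k-1}\alpha_j^2}\,\sqrt{1-\rho^{k-1}\beta_j^2}\Bigr)\\
&\times\prod_{1\le i<j\le L}\ \prod_{k=1}^{N-1}
\bigl(1-\rho^{k-1}\alpha_i\alpha_je^{u_i-u_j}\bigr)
\bigl(1-\rho^{k-1}\beta_i\beta_je^{v_j-v_i}\bigr).
\end{aligned}}
\]
\end{theorem}

\begin{proof}
Iterate Lemma \ref{shuffle} down to $Y_1=W(0,n,0,n)=1$. The $l$-th step supplies the factors with $j-i=l$ in
\[
Y_L=\prod_{i<j}[p_j,q_i]_n\,[y_i,z_j]_n
=\prod_{i<j}\frac{p_j^n\,y_i^n}{(\rho)_n^2}\,
(\alpha_i\alpha_je^{u_i-u_j})_n\,(\beta_i\beta_je^{v_j-v_i})_n .
\]
It remains to restore the prefactors in \eqref{X}. By \eqref{bc}, the $a$'s in column $i$ add up to $n(i-1)$, and the $b$'s in row $j$ add up to $nj$. The square roots and the factors $e^{(b-c)u}$ telescope. Hence
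\[
Z^{DA}_{L\times L}=Y_L\,(\rho)_n^{L^2-L}\prod_{j=1}^{L}
\frac{\alpha_j^{n(j-1)}e^{nu_j}}{y_j^{nL}\,\beta_j^{nj}}\sqrt{(\alpha_j^2)_n(\beta_j^2)_n}.
\]
The powers of $(\rho)_n$ cancel, and the monomials with index $j$ combine to
$(\alpha_jp_j)^{n(j-1)}e^{nu_j}(\beta_jy_j)^{-nj}=e^{nj(u_j-v_j)}$.
\end{proof}

\section{The $sl(r+1|s+1)$ Perk-Schultz (PS) models}

\subsection{Weights and boundary conditions}
The states now belong to $B_-=\{1,\dots,s+1\}$ or to $B_+=\{s+2,\dots,r+s+2\}$. The left and top boundaries carry one state $\sigma_-\in B_-$, and the right and bottom boundaries carry one state $\sigma_+\in B_+$.

A PS weight $R$ vanishes unless the top and right states are a rearrangement of the left and bottom states. The state on any bond can therefore be traced back to the left or bottom boundary, so only $\sigma_-$ and $\sigma_+$ occur. Call them $0$ and $1$. With $\eta$ the crossing parameter and $w=u-v$, the six weights that remain are listed below. Next to them are the weights \eqref{X} for $N=2$, where $x$ is the exponential of the difference of the DA rapidities.
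\[
\begin{array}{c|c|c}
(a,b,c,d)&R&X\\ \hline
(0,0,0,0)&\sinh\eta(1-w)/\sinh\eta&1-\alpha\beta x\\
(1,1,1,1)&\sinh\eta(1+w)/\sinh\eta&x-\alpha\beta\\
(1,0,0,1)&\sinh\eta w/\sinh\eta&\alpha-\beta x\\
(0,1,1,0)&\sinh\eta w/\sinh\eta&\beta-\alpha x\\
(0,1,0,1)&e^{\eta w}&x\sqrt{(1-\alpha^2)(1-\beta^2)}\\
(1,0,1,0)&e^{-\eta w}&\sqrt{(1-\alpha^2)(1-\beta^2)}
\end{array}
\]

\subsection{Evaluation of the PS DWPF}

\begin{theorem}
For all $r,s\geq0$ and $L\geq1$,
\[
\boxed{
Z^{PS}_{L\times L}=\prod_{j=1}^{L}e^{\eta(u_j-v_j)}
\prod_{1\le i<j\le L}
\frac{\sinh\eta(1-u_i+u_j)}{\sinh\eta}\,
\frac{\sinh\eta(1-v_j+v_i)}{\sinh\eta}.}
\]
\end{theorem}

\begin{proof}
In the 2--DA model, take the rapidities $2\eta u_i$ and $2\eta v_j$, and set every field equal to $-e^{-\eta}$, with the same square root on every line. Then $x=e^{2\eta w}$, and each row of the table reads $X=f(w)R$, where $f(w)=(1-e^{-2\eta})e^{\eta w}$. By Theorem \ref{DA}, $Z^{PS}_{L\times L}$ is the stated product over $i<j$, multiplied by
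\[
\frac{\prod_j(1-e^{-2\eta})\,e^{2\eta j(u_j-v_j)}\ \prod_{i<j}f(u_i-u_j)f(v_j-v_i)}
{\prod_{i,j}f(u_i-v_j)} .
\]
The powers of $1-e^{-2\eta}$ cancel, and $e^{\eta(u_j-v_j)}$ occurs to the power $2j+(L+1-2j)-L=1$.
\end{proof}

\section{Remarks}

The root of unity is used only once, at the end of the proof of Lemma \ref{turn}. It makes the cut-off $k\geq m-n$ compatible with the half-turn, and this cut-off is what fixes $g$ on the right and bottom boundaries.

For $N=2$, Lemma \ref{turn} is the single identity
\[
(y-p)(z-q)+(p-z)(y-q)=(y-z)(p-q),
\]
which is the free fermion condition. It was suggested in \cite{fwz} that the factorization has a fermionic origin. In the present proof, the half-turn symmetry does for every $N$ what the free fermion condition does for $N=2$.

\section*{Appendix A}

This appendix only identifies the weights \eqref{X} with those in the literature. Put $x=e^{u-v}$. Since $[\lambda,\mu]_k$ is homogeneous of degree $k$, \eqref{X} can be written as
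\begin{equation}\label{expanded}
\begin{gathered}
X=(\alpha\beta x)_n\,x^{b-c}
\sqrt{\frac{[1,\alpha^2]_b\,[1,\beta^2]_d}{[1,\alpha^2]_c\,[1,\beta^2]_a}}\;S,\\
S=\sum_{k=0}^{\min(a,c)}
\frac{[x,\alpha\beta]_k\,[\alpha,\beta x]_{a-k}\,[\beta,\alpha x]_{c-k}}{[1,\alpha\beta x]_{m-k}},
\end{gathered}
\end{equation}
where the terms with $m-k>n$ are zero. By inspection and by Lemma \ref{turn}, respectively,
\begin{equation}\label{sym}
X_{\alpha,\beta}(a,b,c,d)=X_{\beta,\alpha}(c,d,a,b)=x^{b-c}X_{\alpha,\beta}(d,c,b,a).
\end{equation}
For $b\geq c$, \eqref{expanded} is a polynomial in $x,\alpha,\beta$ and the square roots. By \eqref{sym}, so is every weight, which justifies our appeal to continuity.

\subsection*{The tables for $N\in\{2,3,4\}$}
If some state at the vertex is $0$ or $n$, then \eqref{sym} and $a+b=c+d$ allow us to assume that $c=0$ or $d=n$. Only the term $k=c$ is then present, and
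\begin{multline*}
X=x^{b-c}\sqrt{\tbinom{a}{c}_{\!\rho}\tbinom{d}{b}_{\!\rho}\,
(\rho^c\alpha^2)_{b-c}\,(\rho^a\beta^2)_{b-c}}\\
\times(\rho^d\alpha\beta x)_{n-d}
\prod_{j=0}^{a-c-1}(\alpha-\rho^j\beta x)\prod_{j=0}^{c-1}(x-\rho^j\alpha\beta),
\end{multline*}
where $\binom{a}{c}_{\!\rho}=(\rho)_a/\bigl((\rho)_c(\rho)_{a-c}\bigr)$. Up to \eqref{sym}, four weights remain, each with two terms. The first occurs for $N\in\{3,4\}$ and the others for $N=4$. With the labels of \cite{fwz}, and with
\[
P=(\alpha-\beta x)(\beta-\alpha x),\qquad Q=1-\rho^2\alpha\beta x,\qquad \tau=1+\rho+\rho^2,
\]
they are
\begin{align*}
X^{2,2}_{2,2}&=\bigl((1+\rho)P+(x-\alpha\beta)(1-\rho\alpha\beta x)\bigr)\,Q^{N-3},\\
X^{3,2}_{3,2}&=\sqrt{(1-\rho\alpha^2)(1-\rho\beta^2)}\,\bigl(\tau P+(x-\alpha\beta)Q\bigr),\\
X^{2,3}_{3,2}&=(\alpha-\beta x)\bigl(\tau(\alpha-\rho\beta x)(\beta-\alpha x)+(1+\rho)(x-\alpha\beta)Q\bigr),\\
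X^{3,3}_{3,3}&=(x-\alpha\beta)\bigl((1+\rho)\tau P+(x-\rho\alpha\beta)Q\bigr).
\end{align*}
Each large bracket is a quadratic in $x$, and it equals the tabulated one on expansion, with $\rho^2=-1$ in the last two cases.

These expressions reproduce the tables of \cite{fwz} for $N=2$ and $N=3$, and 36 of the 44 entries for $N=4$. The other eight entries are misprinted in the arXiv text. Each is recovered by \eqref{sym} from a correctly printed entry:
\[
\begin{array}{l|l}
\text{misprinted}&\text{recovered from}\\ \hline
X^{1,4}_{2,3},\ X^{2,3}_{1,4},\ X^{4,1}_{3,2}&X^{3,2}_{4,1}\\
X^{3,3}_{2,4},\ X^{3,3}_{4,2}&X^{2,4}_{3,3}\\
X^{4,1}_{2,3}&X^{2,3}_{4,1}\\
X^{2,3}_{2,3}&X^{3,2}_{3,2}\\
X^{4,2}_{4,2}&X^{2,4}_{2,4}
\end{array}
\]
The printed table cannot be the intended one. Its entry $X^{2,3}_{1,4}$ does not vanish at $x=\beta/\alpha$, as Property 3 of \cite{fwz} requires. Also, the misprints alter exactly one of the four terms of $Z^{DA}_{2\times2}$, so the product formula would fail for the table as printed.

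\subsection*{General $N$}
Deguchi and Akutsu \cite[\S\S3.2, 4.2, 4.3]{da} start from the $R$-matrix of $U_q(\widehat{sl}_2)$ on two Verma modules, let $q^2$ tend to a primitive $N$-th root of unity, and keep the states $0,\dots,n$. A single sum for that $R$-matrix was found in \cite{bm}, and is restated in stochastic normalization in \cite[\S2.2]{bk}. In the notation of the latter, substitute $(q,s,q^{-J},u)=(\rho,\alpha,\beta^2,\beta x)$ and $(i,j,k,l)=(b,a,c,d)$. The matrix element becomes
\[
x^{b-c}\,\alpha^d\beta^{-b}\,\frac{[1,\beta^2]_d}{[1,\beta^2]_a}\;S .
\]
This differs from \eqref{expanded} by the scalar $(\alpha\beta x)_n$, a rescaling of the basis on each line, and the twist $\alpha^d\beta^{-b}$ that belongs to the stochastic normalization. So \eqref{X} is the $N$--DA model for every $N$, normalized as in the tables, and Theorem \ref{DA} for $N\geq5$ is the conjecture of \cite{fwz}.

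\end{document}
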